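# Occam factors and the exact learning curve for continuous distributions of unknown smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probability density can be learned with a Gaussian field theory as the prior for its logarithm, but the exponent and the scale of this theory, and the coordinates in which it is written, are rarely known. We prove that not knowing them costs nothing to leading order. We construct one prior whose Kullback–Leibler learning curve has the same exponent *and the same constant* as that of a learner who is given the correct theory. This holds in any dimension, for every ultraviolet convergent exponent, every smoothness scale, and every analytic choice of coordinates. The constant is explicit, no estimator can improve it, and the corresponding law holds almost surely in a single run.

## I. Introduction

A Bayesian learner who is unsure which model generated the data can average over many and let the volume factors in model space, or Occam factors, decide among them. For continuous densities the models are field theories [1], labeled by a smoothness exponent $\eta$ and a smoothness scale $\ell$. Nemenman and Bialek [2] fixed $\eta=1$ and let the data select $\ell$. From simulations and a scaling argument they concluded that a target with an actual exponent $\eta_a<3/2$ is then learned at the rate $N^{1/2\eta_a-1}$, within a constant factor of what the correct prior achieves. They left open the larger exponents and the dependence on the choice of coordinate.

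Much has since been proved about rates. For a signal in white noise, selecting the scale works only up to a limiting smoothness [3], while selecting the exponent always works, up to logarithms [4]. For densities, hierarchical priors adapt up to logarithmic or slowly diverging factors [5,6], and specially designed priors adapt up to a constant factor if the target is smooth enough [7,8]. None of these results determines the constant. Sharp results exist for other problems: non-Bayesian density estimators under worst case squared error [9], interpolation of Gaussian fields of known smoothness [10], and estimation of independent parameters with an unknown common prior [11]. It is also classical that a mixture of models loses little in *total* code length [12]. That bounds a sum of losses over sample sizes, but it does not give the loss of the Bayesian estimate at a particular $N$.

Three questions thus remain. What exactly is the best possible learning curve? Must a learner who does not know the prior lose a constant factor? Does the answer hold in a single run?

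We state the answers in Sec. II and construct the prior in Sec. III. We then analyze the data as seen by the model that generated them, and as seen by any other model. Comparing the two shows that all models surviving in the posterior make the same prediction to leading order. Counting the modes that enter this prediction gives the learning curve.

## II. Preliminaries

Let $X=(x_1,\dots,x_N)$ be independent samples from a density $P$ on the unit torus in $d$ dimensions. We write densities as $Q_\phi=e^{\phi}/\int e^{\phi}$, and identify fields that differ by a constant. For a prior $\Pi$ on $\phi$, the Bayesian estimate is

$$Q_N(x)=\frac{\int Q_\phi(x)\prod_r Q_\phi(x_r)\,\Pi(d\phi)}{\int\prod_r Q_\phi(x_r)\,\Pi(d\phi)}.\tag{1}$$

Let $g$ be the stationary centered Gaussian field whose orthonormal Fourier modes have variances

$$c_k=\ell^{\,d-2\eta}(2\pi|k|)^{-2\eta},\qquad k\in\mathbb Z^d\setminus\{0\},\quad \eta>d/2 .\tag{2}$$

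For $d=1$ this is the prior of Refs. [1,2], since their normalization constraint only fixes the zero mode. The theory may be natural in a coordinate $y=\tau(x)$ other than the observed one. Then $P=Q_\phi$ with

$$\phi(x)=g(\tau(x))+\log J(x),\qquad J=|\det\nabla\tau| .\tag{3}$$

The learning curve [13] is $\Lambda(N)=\mathbb E\,D_{\rm KL}(P\|Q_N)$, averaged over the target and the sample, with natural logarithms. Let $\Lambda_{\rm opt}(N)$ be the smallest such average over all estimators, including those that know $\eta$, $\ell$ and $\tau$. It is attained by Eq. (1) with the correct prior.

**Theorem 1.** *There is a prior $\Pi$, depending only on $d$, with the following property. Draw $P$ from Eqs. (2), (3) with any $\eta>d/2$, any $\ell>0$, and any real analytic diffeomorphism $\tau$. Put $\beta=d/2\eta$. Then, almost surely and in mean,*

$$(N\ell^d)^{1-\beta}D_{\rm KL}(P\|Q_N)\longrightarrow A\int P^{\beta}J^{1-\beta}dx,\qquad A=\frac{V_d}{2(2\pi)^d}\,\frac{\pi\beta}{\sin\pi\beta},\tag{4}$$

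*where $V_d$ is the volume of the unit ball. Moreover,*

$$\Lambda(N)/\Lambda_{\rm opt}(N)\longrightarrow1 .\tag{5}$$

In the setting of Ref. [2], where $d=1$ and $\tau(x)=x$, this gives

$$\Lambda(N)=[1+o(1)]\,\frac{\mathbb E\int P^{1/2\eta}dx}{4\eta\sin(\pi/2\eta)}\,(N\ell)^{1/2\eta-1}\qquad\text{for every }\eta>\tfrac12 .\tag{6}$$

Both the restriction $\eta_a<3/2$ and the unknown constant factor are gone. The value of $A$ is the one obtained by formally differentiating in $N$ the one loop Occam terms of Bialek, Callan and Strong [1] and of Aida [14]. What we prove is that this value is the true optimum, and that it is attained without knowledge of the theory.

One cannot simply borrow the answer from a Gaussian problem. In one dimension, density estimation is asymptotically equivalent to a signal in white noise when the Hölder exponent exceeds $1/2$, and the equivalence fails at $1/2$ [15]. This excludes all $\eta\le1$, and so the case studied in Refs. [1,2]. We use neither this equivalence nor a saddle point approximation.

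## III. The prior

Write $\operatorname{osc}f=\sup f-\inf f$, and let $[f]_s$ be the Hölder seminorm for the maximum distance $\rho$ on the torus. A reference density $w$ defines an inner product $\langle f,f'\rangle=N\operatorname{Cov}_w(f,f')$ on fields, with norm $|f|$. If a Gaussian prior has mean $\mu$ and covariance operator $\Sigma$ in this inner product, we define

$$H=\Sigma(1+\Sigma)^{-1},\qquad K=\operatorname{tr}H,\qquad \kappa=N\sup_{x,y}\operatorname{Var}_{f\sim\mathcal N(0,H)}[f(x)-f(y)].\tag{7}$$

Here $H$ is the Wiener filter, $K$ is the effective number of parameters, and $\kappa$ is a local version of $K$. Writing a variance as half the mean squared increment, and using the Cauchy–Schwarz inequality, we have

$$K\le\kappa/2,\qquad \operatorname{osc}(Hf)\le\sqrt{\kappa/N}\,|f| .\tag{8}$$

We often use the following *comparison*. If $|\log(w/w')|\le r$ everywhere, the two squared norms differ by at most a factor $e^r$. By the min–max principle, so does each eigenvalue of $\Sigma$ and of $H$. So does $\kappa$, because $\mathcal N(0,H)$ is the centered prior reweighted by $e^{-|f|^2/2}$.

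We say that a Gaussian prior has *level* $n$, a positive integer, if

$$[\mu]_{1/n}\le n,\qquad \operatorname{Var}[\phi(x)-\phi(y)]\le n^2\rho(x,y)^{2/n},\tag{9}$$

$$\kappa\le n\,(1+\operatorname{tr}H^2)\qquad\text{for }w=1\text{ and all }N .\tag{10}$$

It then has every higher level as well. By the standard chaining and concentration bounds [16], a centered Gaussian field with increment variances at most $\sigma^2\rho^{2/n}$ obeys

$$\Pr\{[f]_{1/2n}>C_d\,\sigma n^2(1+z)\}\le e^{-z^2},\qquad z\ge0 .\tag{11}$$

We consider countable mixtures $\Pi=\sum_j\alpha_j\nu_j$ of finite dimensional Gaussian priors $\nu_j$, of levels $n_j$, with

$$\sum_j\sqrt{\alpha_j}\,\exp(e^{n_j})\le B<\infty .\tag{12}$$

Summability of the square roots is a familiar condition in minimum description length (MDL) theory [17].

For Theorem 1, the components are given by Eqs. (2), (3), restricted to $|k|\le k_c$. We take all rational $\eta$ and $\ell$, all integer cutoffs $k_c$, and all diffeomorphisms that are an integer linear map plus a trigonometric polynomial with rational coefficients. Encode these numbers in binary by a standard prefix code, using $b_j$ bits, let $n_j$ be the smallest level, and set

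$$\alpha_j\propto4^{-b_j}\exp(-2e^{n_j}).\tag{13}$$

Kraft's inequality then gives Eq. (12).

We must check that the levels are finite. Equation (9) holds because $\sum c_k|k|^{2s}<\infty$ for small $s>0$, and $\tau$ is smooth. For Eq. (10), first take $\tau(x)=x$. The eigenvalues of $H$ are $h_k=Nc_k/(1+Nc_k)$, and $\kappa\le4\sum h_k$ by stationarity. Let $k_0$ be the wavenumber at which $Nc_k=1$. Modes with $|k|\le k_0$ have $h_k\le2h_k^2$. The others are present only if $k_c>k_0$, and then they contribute at most

$$\sum_{|k|>k_0}(k_0/|k|)^{2\eta}=O(1+k_0^d)=O\Big(1+\sum h_k^2\Big).$$

For general $\tau$, the weight $w=1$ becomes $1/J$ in the coordinate $y$, and the comparison applies. These bounds do not depend on $k_c$. They are locally uniform in $\eta$, in $\ell$, and in $\tau$ with the $C^2$ topology.

Most of the work goes into a statement about general mixtures. We say that an event holds *overwhelmingly* if its failure probability decays faster than every power of $N$.

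**Theorem 2.** *Let $\Pi$ satisfy Eq. (12), and fix $n$ and $q\ge2$. For each $N$, let $\nu_*$ be a component with $n_*\le n$ and $\alpha_*\ge\exp[-(\log N)^q]$. Draw $\phi_0$ from $\nu_*$, and draw $X$ from $P=Q_{\phi_0}$. Then, overwhelmingly,*

$$\big|\,2N D_{\rm KL}(P\|Q_N)-K_*(P)\,\big|\le o(1)\,K_*(P)+N^{o(1)},\tag{14}$$

*where $K_*(P)$ is the value of $K$ for $\nu_*$ and $w=P$. The $o(1)$ terms and the probability bound depend only on $N$ and on $d,n,q,B$.*

The next three sections prove this.

## IV. Correct prior

Throughout, $N$ is large, and $\lesssim$ hides constants depending only on $d,n,q,B$. The symbol $\omega$ denotes deterministic quantities of size $N^{o(1)}$, which may change from line to line. Put

$$t=(\log N)^q,\qquad R=(\log N)^{2/3},\qquad\delta=\exp[-(\log N)^{3/4}].$$

Then $t$, $e^R$ and $1/\delta$ are all $N^{o(1)}$, and $\delta^ce^{R}\to0$ for every $c>0$.

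Let $\mathcal J=\{j:\alpha_j\ge e^{-8t}\}$. This set contains $*$ and has at most $e^{8t}$ elements. By Eq. (12), its complement has weight at most $Be^{-4t}$, and $n_j\lesssim\log\log N$ on $\mathcal J$. We work in the finite dimensional space $E$ spanned by the supports of its components. The dimension of $E$ never enters.

Among the densities with $[\log w]_{1/2n}\le R$, choose a $\delta$-net $\mathcal W$ for the supremum norm of $\log w$. The usual entropy bound for Hölder balls [16] gives $\log|\mathcal W|\lesssim(R/\delta)^{2nd}$. Hence

$$u=12t+\log|\mathcal W|=N^{o(1)}.$$

For $j\in\mathcal J$ and $w\in\mathcal W$, Eq. (10) and the comparison give

$$\kappa_j\le e^{4R}\,(1+\operatorname{tr}H_j^2).\tag{15}$$

Fix $w\in\mathcal W$. For $\phi\in E$ define the sampling noise $\xi^\phi\in E$, a linearized observation $Y^\phi$, and the linear estimate $m_j$ of model $j$ by

$$\langle\xi^\phi,f\rangle=\sum_r\Big[f(x_r)-\int fQ_\phi\Big],\qquad Y^\phi=\phi+\xi^\phi,\qquad m_j(Y)=\mu_j+H_j(Y-\mu_j).\tag{16}$$

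Our replacement for the saddle point equation is an exact Schwinger–Dyson identity for the posterior average within model $j$:

$$\mathbb E_\Pi\big[\phi-m_j(Y^\phi)\,\big|\,j,X\big]=0 .\tag{17}$$

To prove it, write $\phi=\mu_j+\Sigma_j^{1/2}z$ with $z$ standard normal under the prior. The log likelihood has the bounded gradient $\xi^\phi$, so integration by parts in $z$ gives $\mathbb E_\Pi[\phi-\mu_j-\Sigma_j\xi^\phi\,|\,j,X]=0$. Multiplying by $1-H_j$ gives Eq. (17).

Next we show that the sampling noise behaves like a standard normal vector $\zeta\in E$. Call $\phi$ *admissible* for $w$ if $\operatorname{osc}\phi\le t$ and $\|\log(Q_\phi/w)\|_\infty\le2\delta$. Fix such a $\phi$ and draw $X$ from $Q_\phi$. Fix also $i,j\in\mathcal J$, a vector $f$, and a symmetric operator with $0\le T\le2(H_i+H_j)$, and write $\kappa=\kappa_i+\kappa_j$. For both $z=\xi^\phi$ and $z=\zeta$, we claim that with probability $1-O(e^{-u})$

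$$|\langle f,z\rangle|\lesssim u\,(|f|+\operatorname{osc}f),\tag{18}$$

$$|\langle z,Tz\rangle-\operatorname{tr}T|\lesssim\delta\kappa+\omega .\tag{19}$$

For $\zeta$, the first bound is the normal tail. The deviation in the second is at most $2\sqrt{u\operatorname{tr}T^2}+2u\|T\|$ with probability $1-2e^{-u}$ [18]. This suffices, because $\operatorname{tr}T^2\lesssim\kappa$ and $\omega\sqrt\kappa\le\delta\kappa+\omega^2/\delta$.

For $\xi^\phi$ we use Freedman's inequality [19]. It says that a martingale with increments bounded by $b$ and total conditional variance at most $V$ is $O(\sqrt{uV}+ub)$ with probability $1-2e^{-u}$. The covariance of $\xi^\phi$ is $1+O(\delta)$ as an operator, so Eq. (18) follows at once.

For Eq. (19), write $T^{1/2}\xi^\phi=\sum_rv_r$, with one term per sample and with partial sums $S_r$. The $v_r$ are independent and centered, their covariances are $O(1/N)$, and $|v_r|^2\le2\kappa/N$ by Eq. (7). We have

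$$\langle\xi^\phi,T\xi^\phi\rangle=\sum_r|v_r|^2+2\sum_r\langle S_{r-1},v_r\rangle .$$

The first sum has mean $\operatorname{tr}T+O(\delta\kappa)$ and deviates from it by $O(u\kappa/\sqrt N)$. Pinelis' inequality [20] gives $\Pr\{\max_r|S_r|^2>4u\kappa\}\le2e^{-u}$. Stop the second sum when this threshold is first crossed. It is then a martingale with $b\lesssim\kappa\sqrt{u/N}$ and $V\lesssim u\kappa$, so it is $O(u\sqrt\kappa+u^{3/2}\kappa/\sqrt N)$. This proves Eq. (19).

Now let $\phi$ itself be drawn from $\nu_i$. Except with probability $O(e^{-u})$, either $\phi$ is not admissible or

$$\Big|\,|m_i(Y^\phi)-\phi|^2-K_i\,\Big|\lesssim\delta\kappa_i+\omega .\tag{20}$$

Indeed, $m_i(Y^\phi)-\phi=H_i\xi^\phi-a$, where $a=(1-H_i)(\phi-\mu_i)$ is normal with covariance $H_i-H_i^2$. By Eq. (19) with $j=i$, the squared norms of the two terms are $\operatorname{tr}H_i^2$ and $\operatorname{tr}(H_i-H_i^2)$ up to the stated error, and these add up to $K_i$. By Eqs. (8) and (18), the cross term is $\lesssim u(1+\sqrt{\kappa_i/N})|a|\lesssim\delta\kappa_i+\omega$.

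## V. Wrong prior

We now show that a model whose estimate differs appreciably from the correct one has a much smaller Gaussian evidence. Let $p_i$ be the density of $\mathcal N(\mu_i,1+\Sigma_i)$ on $E$, and put

$$L=\log\frac{p_j}{p_i},\qquad G=m_j-m_i,\qquad\Delta=H_j-H_i,\qquad\Phi(Y)=|G(Y)|^2+\operatorname{tr}\Delta^2 .\tag{21}$$

The function $L$ contains both the goodness of fit and the Occam determinants. It is quadratic, with gradient $G$ and Hessian $\Delta$, and $\|\Delta\|\le1$. In any dimension, and whether or not the covariances commute,

$$\int p_i(Y)\,\exp\big[\tfrac12L(Y)+\tfrac1{80}\Phi(Y)\big]\,dY\le1 .\tag{22}$$

This plays the role that inequalities between regret and Hellinger distance play in empirical Bayes theory [21].

To prove Eq. (22), put $A_i=1-H_i$ and $M=A_i+A_j$, so that $0<M\le2$. Let $\lambda_l\in(-1,1)$ be the eigenvalues of $U=M^{-1/2}\Delta M^{-1/2}$. Let $\chi$ be the minimum of

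$$\langle Y-\mu_i,A_i(Y-\mu_i)\rangle+\langle Y-\mu_j,A_j(Y-\mu_j)\rangle,$$

attained at $\bar Y$. Since $A_i=(M+\Delta)/2$ and $A_j=(M-\Delta)/2$, completing the square gives

$$\sqrt{p_ip_j}=e^{-\chi/4}\prod_l(1-\lambda_l^2)^{1/4}\;\mathcal N(\bar Y,2M^{-1}).$$

From $G(Y)=A_i(Y-\mu_i)-A_j(Y-\mu_j)$ and $A_i^2\le A_i$ we get $|G(\bar Y)|^2\le2\chi$. Write $Y=\bar Y+\sqrt2M^{-1/2}z$ with $z$ standard normal. Using $M\le2$,

$$|G(Y)|^2\le4\chi+8|Uz|^2,\qquad\operatorname{tr}\Delta^2\le4\sum_l\lambda_l^2 .$$

Also $\mathbb E\,e^{|Uz|^2/10}=\prod_l(1-\lambda_l^2/5)^{-1/2}\le\exp(\sum_l\lambda_l^2/5)$. The logarithm of the left side of Eq. (22) is therefore at most

$$\Big(\frac1{20}-\frac14\Big)\chi+\Big(\frac15+\frac1{20}-\frac14\Big)\sum_l\lambda_l^2\le0 .$$

We need a similar statement for the actual samples. Draw $\phi$ from $\nu_i$ and $X$ from $Q_\phi$. Except with probability $O(e^{-u})$, either $\phi$ is not admissible or

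$$\tfrac12L(Y^\phi)+\tfrac1{640}\Phi(Y^\phi)\lesssim\delta\kappa+\omega .\tag{23}$$

To see this, take an independent $\zeta$. Then $Z=\phi+\zeta$ has density $p_i$, and Eq. (22) gives $\frac12L(Z)+\frac1{80}\Phi(Z)\le u$ with probability at least $1-e^{-u}$. With $G_0=G(\phi)$,

$$L(\phi+z)=L(\phi)+\langle G_0,z\rangle+\tfrac12\langle z,\Delta z\rangle,\qquad G(\phi+z)=G_0+\Delta z .$$

For admissible $\phi$, the norms $|\phi-\mu_i|$ and $|\phi-\mu_j|$ are $\lesssim t\sqrt N$, so Eq. (8) gives $\operatorname{osc}G_0\lesssim t(1+\sqrt\kappa)$. For both kinds of noise, apply Eq. (18) with $f=G_0$, and apply Eq. (19) with $T=H_i$, $H_j$ and $\Delta^2$. The last choice is allowed because $\Delta^2\le2H_i^2+2H_j^2$. Up to additive terms $O(\delta\kappa+\omega)$, we obtain

$$L(Y^\phi)\le L(Z)+\delta|G_0|^2,\qquad|G_0|^2\le2\Phi(Z),\qquad\Phi(Y^\phi)\le2|G_0|^2+3\operatorname{tr}\Delta^2\le7\Phi(Z).$$

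Since $\delta+7/640<1/80$, Eq. (23) follows.

## VI. Model selection

Divide the torus into equal cubes of side $1/\lceil N^{1/4d}\rceil$. Call a triple $(i,\phi,X)$ *typical* if:

1. $i\in\mathcal J$ and $[\phi]_{1/2n_i}\le t$;
2. the fraction of samples in each cube is within $N^{-1/3}$ of its probability under $Q_\phi$;
3. Eqs. (20) and (23) hold for every $j\in\mathcal J$ and every $w\in\mathcal W$ for which $\phi$ is admissible.

A triple generated by a model $i\in\mathcal J$ is typical with probability $1-O(e^{-4t})$. This follows from Eq. (11), Hoeffding's inequality, and a union bound with $|\mathcal J||\mathcal W|e^{-u}\le e^{-4t}$. The same then holds for a triple generated by the whole mixture.

If the data came from $\Pi$, a draw from the posterior would have the same joint law with $X$ as the truth. This symmetry is known in statistical physics as the Nishimori property [22]. Our data come from $\nu_*$ instead, but their law is at most $1/\alpha_*\le e^t$ times their law under $\Pi$. Put $W=n_j+\operatorname{osc}(\phi-\mu_j)\ge1$. Equations (11) and (12) give $\mathbb E_\Pi W^2\lesssim1$, so by the Cauchy–Schwarz inequality

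$$\mathbb E\;\mathbb E_\Pi[W\mathbf 1_{\rm atypical}\,|\,X]\le e^t\,\mathbb E_\Pi[W\mathbf 1_{\rm atypical}]\lesssim e^{-t}.$$

Hence, overwhelmingly,

$$\mathbb E_\Pi[W\mathbf 1_{\rm atypical}\,|\,X]\le e^{-t/2}.\tag{24}$$

Also overwhelmingly, $(*,\phi_0,X)$ is typical and, by Eq. (11), $[\phi_0]_{1/2n}\le R$. Fix $\phi_0$ and $X$ with these three properties, and choose $w\in\mathcal W$ with $\|\log(P/w)\|_\infty\le\delta$. The rest of the proof is deterministic.

Consider any typical triple $(j,\phi,X)$, and let $h=\log(Q_\phi/P)$. The densities $P$ and $Q_\phi$ give each cube the same mass within $2N^{-1/3}$, while $P$ gives it mass $\gtrsim e^{-R}N^{-1/4}$. The ratio of the masses is thus $1+o(\delta)$. Since $n_j\lesssim\log\log N$, the variation of $h$ across a cube is at most $2t\exp(-c\log N/\log\log N)=o(\delta)$ for some $c>0$. Therefore

$$\|h\|_\infty\le\delta,\tag{25}$$

and both $\phi_0$ and $\phi$ are admissible for $w$.

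The two linearized observations $Y=Y^{\phi_0}$ and $Y'=Y^\phi$ nearly coincide. Indeed,

$$\langle Y'-Y,f\rangle=N\int_0^1\big[\operatorname{Cov}_w(h,f)-\operatorname{Cov}_{Q_{\phi_0+sh}}(h,f)\big]\,ds ,$$

and all the densities here agree within a factor $1+O(\delta)$. Thus

$$|Y'-Y|\lesssim\delta|h| .\tag{26}$$

We now use the fact that the same data are typical for both models. Take $i=*$ in Eq. (21), and write $\Phi=\Phi(Y)$, $K=K_*$ and $\kappa=\kappa_*+\kappa_j$. Add Eq. (23) at $Y$ to the same inequality at $Y'$ with the two models exchanged. The exchange reverses the sign of $L$, so

$$\Phi\lesssim|L(Y')-L(Y)|+\delta\kappa+\omega\le\sqrt\Phi\,|Y'-Y|+\tfrac12|Y'-Y|^2+\delta\kappa+\omega .$$

With Eq. (26) this gives $\Phi\lesssim\delta^2|h|^2+\delta\kappa+\omega$. On the other hand,

$$h=[\phi-m_j(Y')]+H_j(Y'-Y)+G(Y)+[m_*(Y)-\phi_0],\tag{27}$$

so Eq. (20) gives $|h|^2\lesssim\kappa+\omega+\delta^2|h|^2+\Phi$. Together the two bounds imply

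$$|h|^2\lesssim\kappa+\omega,\qquad\Phi\lesssim\delta\kappa+\omega .$$

It remains to exclude models that are much more complex than the truth. By Eq. (15) and $\operatorname{tr}H_j^2\le2K+2\operatorname{tr}\Delta^2$, we have $\kappa\lesssim e^{4R}(1+K+\Phi)$. Since $\delta e^{4R}\to0$, it follows that $\kappa\lesssim e^{4R}K+\omega$. With $\epsilon=\delta^{1/4}$, we conclude that

$$\Phi+\delta^2|h|^2+\Big|\,|m_*(Y)-\phi_0|^2-K\,\Big|\lesssim\epsilon^2K+\omega .\tag{28}$$

So every typical model in the posterior has the correct filter and the correct linear estimate, to leading order.

Let a bar denote the posterior average conditioned on typicality, and average Eq. (27). By Eq. (17), the first bracket has zero posterior mean within each model $j\in\mathcal J$. Its norm is always at most

$$\sqrt N\operatorname{osc}(\phi-\mu_j)+\sqrt{N\kappa_j}\lesssim NW,$$

because $\kappa_j\le Nn_j^2$. By Eq. (24), its average over typical triples therefore has norm $O(Ne^{-t/2})$. Equations (26) and (28) control the next two terms, and we find

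$$\big|\bar h-[m_*(Y)-\phi_0]\big|^2\lesssim\epsilon^2K+\omega .\tag{29}$$

Now put $\bar Q=\overline{Q_\phi}$ and $f=\bar Q/P-1=\bar h+\overline{e^h-1-h}$. The function $e^h-1-h$ has Lipschitz constant at most $2\delta$ on $[-\delta,\delta]$, so $|e^h-1-h|\le2\delta|h|$. Equations (28) and (29) then give $|f|^2=K+O(\epsilon K+\omega)$. Since $\int Pf=0$ and $\|f\|_\infty\le2\delta$,

$$2ND_{\rm KL}(P\|\bar Q)=2N\int P\,[f-\log(1+f)]=[1+O(\delta)]\,|f|^2=K+O(\epsilon K+\omega).$$

Finally, $Q_N=(1-b)\bar Q+bQ'$ for some density $Q'$, with $b\le e^{-t/2}$. Hence

$$-b\sup(P/\bar Q)\le D_{\rm KL}(P\|Q_N)-D_{\rm KL}(P\|\bar Q)\le-\log(1-b),$$

which is negligible. The comparison gives $K=[1+O(\delta)]K_*(P)$, and Theorem 2 is proved.

## VII. Learning curves

We turn to Theorem 1. Constants may now depend on the target's $\eta$, $\ell$ and $\tau$.

Let $\mathcal K_N$ be the value of $K$ for the untruncated prior, Eqs. (2), (3), with $w=P$. It is unchanged by passing to the coordinate $y$, where $w=Q_g$. The nonzero eigenvalues of $\Sigma$ are then those of $Nc^{1/2}(w-w\otimes w)c^{1/2}$ on $L^2(dy)$. Here $c$ is the Fourier multiplier $c_k$, and we may set $c_0=1$. Dropping the rank one term changes $\mathcal K_N$ by at most 1.

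For smooth $w$, the operator $(c^{1/2}wc^{1/2})^{-1}$ is a positive elliptic pseudodifferential operator with principal symbol $\ell^{2\eta-d}|p|^{2\eta}/w(y)$. Weyl's law [23] states that the number $\mathcal M(\lambda)$ of its eigenvalues below $\lambda$ is asymptotic to $(2\pi)^{-d}$ times the phase space volume on which the symbol is below $\lambda$:

$$\mathcal M(\lambda)=[1+o(1)]\,(2\pi)^{-d}V_d\,\ell^{d(\beta-1)}\lambda^\beta\int w^\beta dy .$$

We have $\mathcal K_N=\int_0^\infty\mathcal M(N\lambda)(1+\lambda)^{-2}d\lambda+O(1)$ and $\int_0^\infty\lambda^\beta(1+\lambda)^{-2}d\lambda=\pi\beta/\sin\pi\beta$. Therefore

$$N^{-\beta}\mathcal K_N\longrightarrow2A\,\ell^{d(\beta-1)}\int Q_g^\beta\,dy=2A\,\ell^{d(\beta-1)}\int P^\beta J^{1-\beta}dx .\tag{30}$$

The comparison extends this to every continuous positive $w$. It also gives $N^{-\beta}\mathcal K_N\lesssim e^{\operatorname{osc}g}$, which is integrable by Eq. (11). So Eq. (30) holds in mean too.

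Next we approximate the target's prior by a component of Eq. (13). Fix a large $\gamma$, and take $k_c=\lceil N^\gamma\rceil$. Choose $\eta_*$, $\ell_*$ and $\tau_*$ within $N^{-\gamma}$ of $\eta$, $\ell$ and $\tau$, the last in the $C^2$ norm. By analyticity, this requires $O[(\log N)^d]$ coefficients of $O(\log N)$ bits each. For large $N$ the map $\tau_*$ is a diffeomorphism, and the level is bounded by Sec. III. Theorem 2 thus applies with $q=d+2$.

Build $g$ and $g_*$ from the same normal variables. The increments of $g-g_*$ have variances that are both $O(\rho^{2s})$ and $O(N^{-s\gamma})$, for some $s>0$ independent of $\gamma$. They are therefore $O(N^{-s\gamma/2}\rho^{s})$. Apply Eq. (11) to $g-g_*$, and also to $g$ in order to control $g\circ\tau-g\circ\tau_*$. For $\gamma$ large enough we have, overwhelmingly,

$$\operatorname{osc}(g-g_*)\le N^{-8},\qquad\|\log(P/P_*)\|_\infty\le N^{-8}.\tag{31}$$

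On this event, uniformly,

$$K_*(P_*)=[1+o(1)]\,\mathcal K_N+o(1).\tag{32}$$

Indeed, in the coordinate $y$ the weights and the retained variances change by factors $1+o(1)$. The discarded modes change $K$ by at most their contribution to $\operatorname{tr}\Sigma$, which is at most $N\sum_{|k|>k_c}c_k=o(1)$.

On the same event, the $N$ samples from $P$ and from $P_*$ can be coupled to coincide with probability $1-O(N^{-7})$. For any density $Q$, the inequality $\int P|\log(P/Q)|\le D_{\rm KL}(P\|Q)+2$ gives

$$|D_{\rm KL}(P_*\|Q)-D_{\rm KL}(P\|Q)|\lesssim N^{-8}\,[1+D_{\rm KL}(P\|Q)].\tag{33}$$

Theorem 2 now shows that, with probability $1-O(N^{-7})$,

$$\big|\,2ND_{\rm KL}(P\|Q_N)-\mathcal K_N\,\big|\le o(1)\,\mathcal K_N+N^{o(1)}.\tag{34}$$

This event involves only $P$ and its own sample. The Borel–Cantelli lemma and Eq. (30) prove that Eq. (4) holds almost surely.

For convergence in mean we must bound the loss when Eq. (34) fails. Let $\mathcal Z_N$ be the denominator of Eq. (1), so that $Q_N(x)=\mathcal Z_{N+1}(X,x)/\mathcal Z_N(X)$. The prior gives positive mass to $\{\operatorname{osc}\phi\le1\}$, so $\mathcal Z_{N+1}\gtrsim e^{-N}$ everywhere. The ratio $\mathcal Z_N/\prod_rP(x_r)$ has mean one, so it exceeds $e^z$ with probability at most $e^{-z}$. Since $P\le e^{\operatorname{osc}\log P}$, these facts give $\mathbb E\,D_{\rm KL}(P\|Q_N)^2\lesssim N^2$. The exceptional event contributes $O(N^{-5/2})$ to $\Lambda$, which is negligible.

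It remains to show that nothing does better. Given any estimator, mix it with the uniform density with weight $N^{-2}$. This raises its loss by $O(N^{-2})$ at most, and bounds its loss against $P_*$ by $2\log N+\operatorname{osc}\log P_*$. By the coupling and Eq. (33),

$$\Lambda_{\rm opt}(N)\ge[1-o(1)]\,\Lambda_*(N)-O(N^{-2}),$$

where $\Lambda_*$ is the smallest average loss for targets drawn from $\nu_*$. That minimum is attained by Eq. (1) with the prior $\nu_*$. Apply Theorem 2 to this one component mixture, with $B=\exp(e^n)$. Together with Eqs. (30) and (32), it gives $2N\Lambda_*\ge[1-o(1)]\,\mathbb E\mathcal K_N$. We already know that $2N\Lambda=[1+o(1)]\,\mathbb E\mathcal K_N$ and $\Lambda_{\rm opt}\le\Lambda$. This proves Eq. (5) and completes the proof of Theorem 1.

## VIII. Finite parameterization

Reference [2] also asks that a nonparametric theory recover the usual Occam factor when the target has finitely many parameters. For our prior this follows from a standard argument [12]. Suppose that $P$ lies in the support of a component with $p$ parameters, such as a truncated Fourier series. A ball of radius $N^{-1/2}$ around $P$ in that component has prior mass $\gtrsim N^{-p/2}$, and $D_{\rm KL}(P\|Q_\phi)=O(1/N)$ inside it. Restricting $\mathcal Z_N$ to the ball and using Jensen's inequality gives

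$$\sum_{N'<N}\mathbb E_P\,D_{\rm KL}(P\|Q_{N'})=\mathbb E_P\log\frac{\prod_rP(x_r)}{\mathcal Z_N}\le\frac p2\log N+O(1).\tag{35}$$

The same prior thus achieves the MDL code length. This statement is cumulative. We do not claim the law $p/2N$ at each $N$, because the additive error in Eq. (14) is too large when $K$ is bounded.

## IX. Summary

A single prior learns a density drawn from any of the theories in Eqs. (2), (3) as well as the correct theory does, including the constant. The Occam factors need not identify the true model. They remove every model whose prediction differs from the correct one at leading order. The integral in Eq. (4) does not depend on $\tau$, so the leading learning curve is the same in all analytic coordinates, although the prior is not an invariant action of the kind proposed by Periwal [24]. Theorem 2 does not require stationarity or a power law spectrum, so other Gaussian families obeying Eqs. (9), (10) can be added to the mixture.

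The results concern random targets, as in Ref. [2]. They are not worst case statements over smoothness classes, which Refs. [5–8] provide at the level of rates. They are also asymptotic, and we give no efficient way of computing Eq. (1) for the mixture.
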